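# Completely positive master equation for driven nonlinear oscillators: dressed dissipation with a second-order error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The force acting on a driven anharmonic oscillator also enters its dissipator. The generalized Caldeira-Leggett equation describes this effect, but it is not completely positive and has no error estimate. We derive a Lindblad equation with two force-dependent jump operators for an oscillator coupled through position and momentum to a Gaussian bath. Damping, nonlinearity and drive are all of order $\epsilon$. With explicit initial and final slips, the equation reproduces the exact reduced state up to $O(\epsilon^2)$ in trace norm, which is fourth order in the coupling amplitude. The proof allows unbounded operators, arbitrary drive waveforms and zero temperature. If the two-photon drive is weak enough, the bound is uniform over all polynomially long times, and over all times for bounded nonlinearities. For a Kerr oscillator in an Ohmic bath with mixing angle $\theta$, the nonlinear damping exceeds the generalized Caldeira-Leggett value by the factor $1+\cot\theta$.

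## I. Introduction

A driven nonlinear resonator is usually modeled with the fixed jump operators $a$ and $a^\dagger$. Building on Duffus *et al.* [2], Wagner, Maki, Zilberberg and Seibold [1] found that the nonlinear and driving forces enter the dissipator when the bath couples to momentum as well as position. Their generalized Caldeira-Leggett (gCL) equation predicts nonlinear damping and a correction to the drive. It rests on a Born-Markov treatment and a short-time expansion. When nonlinearity and damping are comparable, its new terms are of the same order as those the Born-Markov approximation discards.

Nonlinear damping has a long microscopic history [3], and perturbative dressed dissipators are well developed for superconducting circuits [4–6]. Derivatives of the bath spectrum are known to appear in higher-order Lindblad expansions [7]. These constructions do not bound the error in the state.

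Rigorous bounds exist for bounded coupling operators. The universal Lindblad equation is accurate to first order in the damping rate [8]. Ikeuchi and Mori proved time-uniform bounds for finite systems [9]. Pei and Chen obtained a time-uniform first-order bound for an undriven finite system, assuming rapid mixing [10]. Agerskov and Nathan reached arbitrary order with generators that are not of Lindblad form [11]. They ask whether a transformation of operator space can give a Lindblad equation of higher accuracy.

In this work we construct such an equation, one order beyond Refs. [8,10], for weakly nonlinear driven oscillators. We treat the unbounded operators $x$ and $p$ directly, and we prove the required mixing property. We also allow bath correlations with $t^{-2}$ tails, which Refs. [9,11] exclude. The idea of combining a Markovian equation with near-identity maps comes from work on initial slips [12] and from Ref. [8].

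Section II contains the model, the derivation and the main theorem. Section III applies it to the Kerr oscillator, and Sec. IV concludes. The appendices prove the supporting estimates.

## II. Model and derivation

### A. Overview

We first integrate the exact memory integral by parts until the remaining memory is a total derivative or a small remainder. A near-identity map then brings the generator to Lindblad form. A moment bound for the exact dynamics and a relaxation bound for the Lindblad dynamics control the errors.

We set $\hbar=m=\omega_0=1$, $a=(x+ip)/\sqrt2$ and $N=a^\dagger a$. We write
$$\mathcal H_AX=-i[A,X],\qquad \mathcal D[L]X=LXL^\dagger-\tfrac12\{L^\dagger L,X\}.$$
Constants implied by $\lesssim$ are independent of $\epsilon$ and time. For an operator, $X=O(\eta)$ means $\|(N+1)^kX(N+1)^k\|_1\lesssim\eta$ for each fixed $k$ and small $\epsilon$. Only finitely many $k$ are needed.

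### B. General Hamiltonian

Let $a_+=a$, $a_-=a^\dagger$, and let $\sigma,\tau,\pi$ take the values $\pm1$. In the interaction picture of the bath,
$$H(t)=N+\epsilon V(x,t)+\sqrt\epsilon\sum_\sigma a_\sigma^\dagger B_\sigma(t),\qquad B_-=B_+^\dagger. \tag{1}$$
This is the general bilinear coupling. We make three assumptions.

**(A1)** $V=V_1(x)+F_1(t)x+F_2(t)x^2$ is real. The drives are bounded and continuous. The potential $V_1$ is smooth, with $|V_1^{(j)}(x)|\le c_j(1+|x|)^d$ for all $j\ge0$ and some integer $d\geq0$.

**(A2)** The bath is stationary and Gaussian, with zero mean and
$$C_{\sigma\tau}(t)=\langle B_\sigma(t)B_\tau^\dagger(0)\rangle=\int\frac{d\omega}{2\pi}\,S_{\sigma\tau}(\omega)e^{-i\omega t}.$$
The matrix $S\ge0$ is continuous. On each closed half-line it is smooth, and it decreases rapidly together with its derivatives. The net damping $\Gamma_0=S_{++}(1)-S_{--}(-1)$ is positive.

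**(A3)** The initial state is a product state, and its oscillator factor $\rho_0$ has finite moments of $N$ of all orders.

For the coupling of Ref. [1], put $u_\pm=\cos\theta\pm\sin\theta$ and $n_\omega=(e^{\beta\omega}-1)^{-1}$. With spectral density $\epsilon J$ and $\omega>0$,
$$S_{\sigma\tau}(\omega)=u_\sigma u_\tau J(\omega)(n_\omega+1),\qquad S_{\sigma\tau}(-\omega)=u_{-\sigma}u_{-\tau}J(\omega)\,n_\omega. \tag{2}$$
An Ohmic $J$ with exponential cutoff satisfies (A2) at zero temperature for every $\theta$. At positive temperature, $\theta$ must be a smooth function of frequency with $\sin2\theta\to0$ as $\omega\to0$. Otherwise the correlations are not integrable.

All coefficients below come from
$$G(\omega)=\int_0^\infty dt\,e^{i\omega t}C(t)=\tfrac12S+i\Lambda,\qquad \Pi_{\sigma\tau}(\omega)=-i\big[G_{\sigma\tau}(\omega)-G_{-\sigma,-\tau}(-\omega)^*\big],$$
where $\Lambda$ is Hermitian.

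For $d>0$ we replace $V_1$ by $\zeta(\epsilon^{1/(2d)}x)V_1(x)$, where $\zeta$ is smooth, compactly supported and equal to one on $[-1,1]$. Then $\epsilon V_1$ and each of its derivatives are bounded by a constant times $\sqrt\epsilon$. This cutoff makes the master equation well posed. Appendix D removes it from the exact dynamics, so the theorem concerns the original Hamiltonian. We define the force operator
$$f=[a,V]=\partial_xV/\sqrt2.$$

### C. Eliminating the bath memory

We represent the bath state as a Fock vacuum [13]. Then $B_\sigma=b_\sigma+b_{-\sigma}^\dagger$ and $[b_\sigma(t),b_\tau^\dagger(s)]=C_{\sigma\tau}(t-s)$. We purify $\rho_0$ with an idle ancilla, included in $\mathrm{Tr}_B$, and write $\psi(t)=U(t,0)\psi_0$. Commuting $b_\sigma$ through the propagator gives the pull-through formula
$$b_\sigma(t')U(t,s)=U(t,s)b_\sigma(t')-i\sqrt\epsilon\sum_\tau\int_s^tds'\,C_{\sigma\tau}(t'-s')\,U(t,s')a_\tau U(s',s). \tag{3}$$

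At fixed $t$, define
$$\langle\!\langle A\rangle\!\rangle_s=\mathrm{Tr}_B|U(t,s)A\psi(s)\rangle\langle\psi(t)|,\qquad X_\tau(s)=\langle\!\langle a_\tau\rangle\!\rangle_s.$$
Equation (3) and the Heisenberg equation yield the exact relations
$$\dot\rho=(\mathcal H_N+\epsilon\mathcal H_V)\rho-\Big(\epsilon\sum_{\sigma\tau}\int_0^tds\,C_{\sigma\tau}(t-s)[a_\sigma^\dagger,X_\tau(s)]+{\rm h.c.}\Big), \tag{4}$$
$$(\partial_s+i\tau)X_\tau=-i\tau\big(\epsilon\langle\!\langle f\rangle\!\rangle_s+\sqrt\epsilon\,\langle\!\langle B_\tau(s)\rangle\!\rangle_s\big), \tag{5}$$
$$\langle\!\langle B_\tau(s)\rangle\!\rangle_s=-i\sqrt\epsilon\sum_\pi\Big(\int_0^sC_{\tau\pi}X_\pi+\int_s^tC^<_{\tau\pi}X_\pi-\int_0^tC^<_{\tau\pi}X_{-\pi}^\dagger\Big)ds'. \tag{6}$$
In Eq. (6), the kernels have argument $s-s'$, the $X$'s have argument $s'$, and $C^<_{\tau\pi}(t)=C_{-\pi,-\tau}(-t)$. The first integral comes from $b_\tau$. The other two come from moving $b_{-\tau}^\dagger$ to time $t$ and letting it act on the bra.

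Lemma 1 of Appendix A bounds all vectors that occur here. Together with Eq. (3), it gives, for $A=a_\tau$ or $f$,
$$\langle\!\langle A\rangle\!\rangle_s=O(1),\qquad(\partial_t-\mathcal H_N)\langle\!\langle A\rangle\!\rangle_s=O(\epsilon). \tag{7}$$
By Eqs. (5) and (6), $(\partial_s+i\tau)X_\tau=O(\epsilon)$ as well.

Let $\mathcal K$ be the class of smooth kernels on $[0,\infty)$ with $|k^{(j)}(t)|\lesssim(1+t)^{-2-j}$ for all $j$. By (A2), it contains the entries of $C(\pm t)$. It is closed under convolution, under $(k,l)\mapsto\int_0^\infty k(\cdot+y)l(y)\,dy$, and under
$$T_\tau k(t)=\int_0^\infty ds\,e^{i\tau s}k(t+s)=i\tau\,[k(t)+T_\tau k'(t)].$$
We have $T_\tau C(0)=G(\tau)$ and $T_\sigma T_\tau C(0)=-iG[\sigma,\tau]$. Here $G[\sigma,\tau]$ is the divided difference, equal to $G'(\sigma)$ when $\sigma=\tau$. Integration by parts gives
$$\int_0^tk(t-s)X\,ds=T_\tau k(0)X(t)-T_\tau k(t)X(0)-\int_0^tT_\tau k(t-s)\,(\partial_s+i\tau)X\,ds. \tag{8}$$
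Inserting Eqs. (8) and (5) into Eq. (4) produces four terms.

*Redfield term.* The boundary $s=t$ gives $\epsilon\mathcal Q_1\rho$, with
$$\mathcal Q_1\rho=-\sum_{\sigma\tau}G_{\sigma\tau}(\tau)[a_\sigma^\dagger,a_\tau\rho]+{\rm h.c.}$$

*Initial transient.* By Eq. (7), the boundary $s=0$ gives $-\epsilon(\partial_t-\mathcal H_N)Y_0+O(\epsilon^2(1+t)^{-2})$, where
$$Y_0=\sum_{\sigma\tau}T_\sigma T_\tau C_{\sigma\tau}(t)\,[a_\sigma^\dagger,X_\tau(0)]+{\rm h.c.}=O\big((1+t)^{-2}\big).$$

*Force term.* The term containing $f$ equals $\epsilon^2[\mathcal W\rho-(\partial_t-\mathcal H_N)Y_1]+O(\epsilon^3)$, where
$$Y_1=-i\sum_{\sigma\tau}\tau\int_0^tds\,T_\sigma T_\tau C_{\sigma\tau}(t-s)\,[a_\sigma^\dagger,\langle\!\langle f\rangle\!\rangle_s]+{\rm h.c.}=O(1),$$
$$\mathcal W\rho=-\sum_{\sigma\tau}\tau\,G_{\sigma\tau}[\sigma,\tau]\,[a_\sigma^\dagger,f\rho]+{\rm h.c.}$$
This follows by differentiating $Y_1$, using Eq. (7) and $(T_\sigma k)'=-k-i\sigma T_\sigma k$. No time derivative of the drive appears.

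*Bath term.* We insert Eq. (6) and exchange the integrals. In the two parts containing $C^<$, we extend the integral over $w=t-s$ to infinity. With $v=t-s'$, the resulting error is at most a constant times
$$\epsilon^2\int_0^tdv\int_t^\infty\frac{dw}{(1+w)^2(1+w-v)^2}\le\epsilon^2e(t),\qquad e(t)=\frac{1+\ln(1+t)}{(1+t)^2}.$$
What remains consists of convolutions of $X_\pi$ and $X_\pi^\dagger$ with kernels in $\mathcal K$. A second use of Eq. (8) turns it into $\epsilon^2\mathcal Q_2\rho+O(\epsilon^3+\epsilon^2e)$. The map $\mathcal Q_2$ is independent of $V$ and $t$. It is *quadratic*, by which we mean a Hermiticity-preserving combination of the maps $[a_\sigma^\dagger,a_\tau\rho]$ and $[a_\sigma^\dagger,\rho a_\tau]$.

Collecting the four terms, $\tilde\rho=\rho+\epsilon Y_0+\epsilon^2Y_1$ satisfies
$$\partial_t\tilde\rho=\big[\mathcal H_N+\epsilon(\mathcal H_V+\mathcal Q_1)+\epsilon^2(\mathcal Q_2+\mathcal W)\big]\tilde\rho+O(\epsilon^3+\epsilon^2e). \tag{9}$$

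### D. Dressed master equation

The quadratic maps form a Lie algebra, on which $[\mathcal H_N,\cdot]$ is diagonalizable with eigenvalues $0$ and $\pm2i$. Its kernel, the resonant part, is spanned by $\mathcal H_N$, $\mathcal D[a]$ and $\mathcal D[a^\dagger]$. Define the two slips
$$\mathcal R_{\rm out}\rho=-\frac i2\sum_\sigma\Big(G'_{\sigma\sigma}(\sigma)[a_\sigma^\dagger,a_\sigma\rho]-\sigma G_{\sigma,-\sigma}(-\sigma)[a_\sigma^\dagger,a_\sigma^\dagger\rho]\Big)+{\rm h.c.},$$
$$\mathcal R_{\rm in}\rho=-\frac i2\sum_\sigma\Big(G'_{\sigma\sigma}(\sigma)[a_\sigma^\dagger,a_\sigma\rho]+\sigma G_{\sigma,-\sigma}(\sigma)[a_\sigma^\dagger,a_\sigma^\dagger\rho]\Big)+{\rm h.c.} \tag{10}$$
They satisfy $Y_0(0)=(\mathcal R_{\rm in}+\mathcal R_{\rm out})\rho_0$. The second term of $\mathcal R_{\rm out}$ makes $\mathcal Q_1+[\mathcal H_N,\mathcal R_{\rm out}]$ resonant. The first term is chosen to permit complete positivity at zero temperature.

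Now set
$$\hat\mu=\big(1-\epsilon\mathcal R_{\rm out}+\tfrac12\epsilon^2\mathcal R_{\rm out}^2-\epsilon^2\mathcal R_2\big)\tilde\rho,$$
where the quadratic map $\mathcal R_2$ removes the nonresonant quadratic terms of order $\epsilon^2$. Equation (9) becomes
$$\partial_t\hat\mu=\Big[\tilde\omega\mathcal H_N+\sum_\sigma\gamma_\sigma\mathcal D[a_\sigma]+\epsilon\mathcal H_V+\epsilon^2\big(\mathcal W+[\mathcal H_V,\mathcal R_{\rm out}]\big)\Big]\hat\mu+O(\epsilon^3+\epsilon^2e). \tag{11}$$
The real constants $\tilde\omega$ and $\gamma_\pm$ are independent of $V$. Appendix B shows that $\tilde\omega={\rm Re}\,z$ and $\gamma_+=\gamma_--2\,{\rm Im}\,z$, where
$$z=\Big[1+\epsilon\Pi_{++}+\epsilon^2\big(\Pi_{++}\Pi_{++}'-\tfrac12\Pi_{+-}\Pi_{-+}\big)\Big]_{\omega=1},$$
$$\gamma_-=\Big[\epsilon S_{--}-\epsilon^2(S_{--}{\rm Re}\,\Pi_{--})'-\epsilon^2\,{\rm Re}(\Pi_{-+}S_{+-})\Big]_{\omega=-1}. \tag{12}$$
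In particular, $\gamma_\sigma=\epsilon S_{\sigma\sigma}(\sigma)+O(\epsilon^2)$.

Using $[V,a_\sigma^\dagger]=\sigma f$, the force-dependent correction in Eq. (11) is
$$\big(\mathcal W+[\mathcal H_V,\mathcal R_{\rm out}]\big)\rho=\sum_\sigma\big(\alpha_\sigma[a_\sigma^\dagger,f\rho]+\beta_\sigma[f,a_\sigma\rho]\big)+{\rm h.c.},$$
with $\alpha_\sigma=\frac12(G_{\sigma,-\sigma}-\sigma G'_{\sigma\sigma})$ and $\beta_\sigma=\frac12(G_{-\sigma,\sigma}-\sigma G'_{\sigma\sigma})$ at $\omega=\sigma$. Expanding the commutators, this equals
$$\sum_\sigma\Big(-i[h_\sigma a_\sigma^\dagger f,\rho]+S_{\sigma\sigma}(\sigma)\,\kappa_\sigma\big(f\rho a_\sigma^\dagger-\tfrac12\{a_\sigma^\dagger f,\rho\}\big)\Big)+{\rm h.c.},$$
where $S_{\sigma\sigma}\kappa_\sigma=-(\alpha_\sigma+\beta_\sigma^*)$ and $h_\sigma=\frac i2(\alpha_\sigma-\beta_\sigma^*)$. Explicitly,
$$\kappa_\sigma=\frac{\sigma S'_{\sigma\sigma}-S_{\sigma,-\sigma}}{2S_{\sigma\sigma}}\bigg|_{\omega=\sigma},\qquad h_\sigma=\frac{\sigma\Lambda'_{\sigma\sigma}-\Lambda_{\sigma,-\sigma}}2\bigg|_{\omega=\sigma}. \tag{13}$$
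If $S_{--}(-1)=0$, then $S\ge0$ forces $S'_{--}(-1)=S_{+-}(-1)=0$. The numerator of $\kappa_-$ and the rate $\gamma_-$ both vanish, and we set $\kappa_-=0$. In every case $\gamma_\pm\ge0$ for small $\epsilon$.

Completing the square changes the generator only at order $\epsilon^3$. Hence $\partial_t\hat\mu=\mathcal L(t)\hat\mu+O(\epsilon^3+\epsilon^2e)$, with
$$\boxed{\;\mathcal L(t)\mu=-i\Big[\tilde\omega N+\epsilon V+\epsilon^2\sum_\sigma\big(h_\sigma a_\sigma^\dagger f+h_\sigma^*fa_\sigma\big),\,\mu\Big]+\sum_\sigma\gamma_\sigma\,\mathcal D[a_\sigma+\epsilon\kappa_\sigma f]\,\mu\;} \tag{14}$$

**Theorem.** *Assume (A1)–(A3), and let $\rho(t)$ be the exact reduced state of Eq. (1) with the original potential. For small $\epsilon$, Eq. (14) generates completely positive, trace-preserving maps $\Phi(t,s)$, and*
$$\big\|\rho(t)-(1+\epsilon\mathcal R_{\rm out})\,\Phi(t,0)\,(1+\epsilon\mathcal R_{\rm in})\rho_0\big\|_1\le K\Big[\epsilon^2+\frac{\epsilon}{(1+t)^2}\Big]. \tag{15}$$
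*This holds:*

*(i) for $0\le t\le L/\epsilon$, with any fixed $L$;*

*(ii) if $2\sup|F_2|<\Gamma_0$, for $0\le t\le\epsilon^{-m}$, with any fixed $m$, and for all $t\ge0$ when $d=0$.*

*The constant $K$ and the range of $\epsilon$ depend on $V_1$, the bath, $\rho_0$, and $L$ or $m$. They depend on the drives only through $\sup|F_1|$ and $\sup|F_2|$.*

Appendix D completes the proof.

### E. Discussion

The second term in Eq. (15) is an initial transient, and it is $O(\epsilon^2)$ once $t\ge\epsilon^{-1/2}$. The slips preserve the trace but need not preserve positivity. They are independent of the potential and the drive. If they are omitted, the error is $O(\epsilon)$ on the same time intervals.

The gCL generator contains cross terms between $\partial_xV$ and $x,p$, but no term with $\partial_xV$ on both sides of $\rho$. For a nonlinear force and $\theta\ne0$, its Kossakowski matrix is therefore indefinite at every temperature, even at $\theta=\pi/4$. Equation (14) supplies the missing diagonal term. It also changes the cross terms, as Sec. III shows.

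The theorem has a narrower scope than the bounds of Refs. [8,11] in one respect: the nonlinearity and drive must be weak, with fixed ratios to the damping. It does not cover drives of degree three or higher in $x$, or the slowly decaying Lorentz-Drude cutoff. For strong two-photon driving, only part (i) applies.

*Summary: Dressed Lindblad equation.* Two jump operators, linear in the instantaneous force, describe the exact dynamics to second order in the damping rate.

## III. Application: Kerr oscillator

We take $\epsilon V_1=Ux^4/3$ as in Ref. [1], with $U/\epsilon$ fixed. The bath is that of Eq. (2), with $\gamma=\epsilon J(1)$. We assume it is Ohmic at resonance, $J'(1)=J(1)$, and that $\theta$ is constant there. Equation (13) gives
$$\kappa_+=\frac{\sin\theta}{u_+}-\frac\beta2n_1,\qquad\kappa_-=\frac{\sin\theta}{u_+}-\frac\beta2(n_1+1). \tag{16}$$
At zero temperature, $\kappa_+=\sin\theta/u_+$ and the gain channel is absent.

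### A. Nonlinear damping

Let the drive vanish. We conjugate by the unitary that diagonalizes $N+\epsilon V_1$ through second order, and remove the nonresonant $O(\epsilon^2)$ terms as in Sec. II D. The generator then closes on the populations, up to the remainder in Eq. (11).

The unitary adds only nonresonant terms to $a$ at first order. The resonant part of $\epsilon f$ is $U(N+1)a+{\rm h.c.}$ The rates between levels $n$ and $n-1$ are therefore
$$w_\downarrow=\gamma_+n(1+2\kappa_+Un),\qquad w_\uparrow=\gamma_-n(1+2\kappa_-Un). \tag{17}$$
Since $\kappa_+-\kappa_-=\beta/2$, their ratio acquires the factor $e^{-\beta Un}$ to this order. This is what detailed balance requires at the transition frequency $1+Un$.

For comparison, we evaluate the gCL generator in the same basis. A transition releasing energy $\omega$ has $p_{mn}=-i\omega x_{mn}$ and $(\epsilon V_1')_{mn}=(\omega^2-1)x_{mn}$. Its gCL rate is
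$$\gamma|x_{mn}|^2\Big\{\coth\tfrac\beta2\,\big[u_+(\cos\theta+\omega^2\sin\theta)+(\omega^2-1)\sin\theta\cos\theta\big]+\omega\big[u_+^2+(\omega^2-1)\sin^2\theta\big]\Big\}.$$
The oscillator-strength sum rule gives $|x_{n-1,n}|^2=n/(2|\omega|)+O(U^2)$. The terms of order $\gamma U$ are then:

| Quantity | Eq. (14) | gCL |
|---|---|---|
| $w_\downarrow-w_\uparrow$ | $2\gamma Un^2\sin\theta\,(\sin\theta+\cos\theta)$ | $2\gamma Un^2\sin^2\theta$ |
| $w_\uparrow$ at zero temperature | $0$ | $-\tfrac12\gamma Un^2(1-\sin2\theta)$ |

The gCL equation misses the interference between position and momentum coupling in the nonlinear damping. The correct coefficient is larger by $1+\cot\theta$, a factor of two at $\theta=\pi/4$. Its zero-temperature excitation rate is negative for $U>0$ and $\theta\ne\pi/4$. Rate errors of order $\gamma U$ accumulate to order $\epsilon$ over a relaxation time, so Eq. (15) resolves them.

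### B. Dissipation-induced drive and steady state

For $V=F_1(t)x$, Eq. (14) gives
$$\partial_t\langle a\rangle=-iz\langle a\rangle-i\epsilon\Big[1+\frac\epsilon2(\Pi'_{++}-\Pi_{+-})_{\omega=1}\Big]\frac{F_1}{\sqrt2}+O(\epsilon^3).$$
The output slip multiplies the resonant amplitude by a further factor $1+\epsilon\Pi'_{++}/2$. As a check, the product agrees with the residue of the exact response $\chi_{++}+\chi_{+-}$ in Appendix B.

Now let $U\neq0$ and let the drive be periodic. Under the condition in part (ii), Lemma 2 of Appendix C shows that the stroboscopic states form a Cauchy sequence. Their limit is a periodic state that attracts every state with finite moments. Equation (15) covers this long-time regime, including parameters with classical bistability.

*Summary: Kerr oscillator.* The nonlinear damping and drive correction predicted in Ref. [1] persist in a controlled expansion, with the coefficients of Eq. (13).

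## IV. Conclusions and outlook

We have obtained a completely positive master equation with dynamically dressed dissipation and proved that its error is of second order in the damping rate. For weakly nonlinear oscillators, this answers the question of Ref. [11] at the first order beyond Born-Markov theory.

The potential enters the derivation of Eq. (9) only through polynomial bounds and Lemma 1. Treating higher-order drives, or strong two-photon drives at long times, thus calls for moment and relaxation estimates that exploit Kerr confinement. We leave these open.

## Appendix A: Moments of the exact dynamics

Let $\mathcal A_j$ denote finite sums of terms $g(x)P(x,p)$, where $P$ is a monomial of degree at most $j$, and $g$ and each of its derivatives are bounded uniformly in $\epsilon$. With $\|\phi\|_k=\|(N+1)^{k/2}\phi\|$, an operator $A\in\mathcal A_{k+l}$ satisfies $|\langle\phi,A\xi\rangle|\lesssim\|\phi\|_k\|\xi\|_l$.

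Let $\mathcal N$ be the total number operator. With the cutoff, $\pm i[H,\mathcal N^k]\lesssim(\mathcal N+1)^k$. Likewise $\mathcal L^\dagger(N^k)\lesssim(N+1)^k$. These bounds survive truncation of the Hamiltonians and jump operators to a finite number range. By Duhamel's formula, the truncated evolutions converge to $U$ and to completely positive, trace-preserving maps $\Phi$. Both keep all moments finite (compare Ref. [14]).

A *word* of length $n$ is a vector
$$\phi(t)=U(t,t_n)A_n\cdots U(t_2,t_1)A_1U(t_1,0)\psi_0,\qquad0\le t_1\le\dots\le t_n\le t.$$
Each letter $A_j$ is $a_\pm$, $B_\pm(t_j)$, or a function from a fixed bounded family in $\mathcal A_0$. Inserting $f$ produces a finite sum of words of bounded length.

**Lemma 1.** *For fixed $k$ and $n$, and small $\epsilon$, all words obey $\|\phi(t)\|_k\lesssim1$ for $t\le L/\epsilon$. If $2\sup|F_2|<\Gamma_0$, this holds for all $t$.*

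*Proof.* Fix a finite time horizon. Let $m(k,n)<\infty$ be the supremum of $\|\phi\|_k$ over words of length $n$, and let $M_D=\max_{k+n\le D}m(k,n)$. We use induction on $D$, starting from $M_0=1$.

We have $\mathcal Q_1^\dagger(N)=-\Gamma_0N+{\rm const}+q_0$, where $q_0$ is a combination of $a^2$ and $a^{\dagger2}$. Choose a Hermitian $q$ of the same form with $i[N,q]=-q_0$, and set
$$E=N+1+\epsilon q+\epsilon V_1.$$
Since $E^k-(N+1)^k\in\sqrt\epsilon\,\mathcal A_{2k}$, the quantity $y=\langle\phi,E^k\phi\rangle$ is comparable to $\|\phi\|_k^2$. For $k+n=D$, $k\ge1$ and $t\ge t_n$,
$$\dot y=\langle\phi,i[N+\epsilon V,E^k]\phi\rangle+2\sqrt\epsilon\,{\rm Re}\sum_\sigma\langle\phi,i[a_\sigma^\dagger,E^k]\,b_\sigma(t)\phi\rangle.$$
Here $[a_\sigma^\dagger,E^k]\in\mathcal A_{2k-1}$, so we need $b_\sigma\phi$ only in the norm $\|\cdot\|_{k-1}$. By Eq. (3),
$$b_\sigma(t)\phi=-i\sqrt\epsilon\sum_\tau\int_0^tds\,C_{\sigma\tau}(t-s)\,\phi^{\tau,s}+\text{contractions with the letters }B(t_j). \tag{A1}$$
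The word $\phi^{\tau,s}$ has an extra letter $a_\tau$ at time $s$. Hence $\|\phi^{\tau,s}\|_{k-1}\le M_D$, and the estimate closes at the same total degree $D$.

For $s\ge t_n$, the Heisenberg equation expresses $\phi^{\tau,s}-e^{i\tau(t-s)}a_\tau\phi$ as an integral of words with an extra factor $\epsilon f$ or $\sqrt\epsilon B_\tau$. Since $\epsilon f$ is $\sqrt\epsilon$ times a bounded combination of letters, the difference has norm $\lesssim\sqrt\epsilon\,(t-s)M_D$. We use this for $t-s\le\ell=\epsilon^{-1/4}$, and the decay of $C$ elsewhere. The result is
$$\dot y\le\big\langle\phi,\big(i[N+\epsilon V,E^k]+\epsilon\mathcal Q_1^\dagger(E^k)\big)\phi\big\rangle+K\,w(t)M_D^2,$$
$$w(t)=\epsilon^{5/4}+\epsilon\,\mathbf 1_{t<t_n+\ell}+\sqrt\epsilon\sum_j(1+t-t_j)^{-2}.$$

By the choice of $q$, the operator in the expectation value equals
$$-\epsilon kN^{k-1}\big[\Gamma_0N+F_2(xp+px)\big]+\epsilon\mathcal A_{2k-1}+\epsilon^{3/2}\mathcal A_{2k}. \tag{A2}$$
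In row $j$ of the Fock basis, $N^{k-1}[\cdots]$ has diagonal entry $\Gamma_0j^k$. It has two off-diagonal entries of modulus $|F_2|j^k+O(j^{k-1})$. If $2\sup|F_2|<\Gamma_0$, diagonal dominance gives
$$\dot y\le-c\epsilon y+K\epsilon M_{D-1}M_D+KwM_D^2$$
with $c>0$. Otherwise the same inequality holds with a constant $c$ of either sign, which suffices for $t\le L/\epsilon$. Integration yields
$$y(t)\lesssim y(t_n)+M_{D-1}M_D+\epsilon^{1/4}M_D^2.$$
For $k=0$, $y$ is constant and this is immediate.

If the last letter acts on the oscillator, then $y(t_n)\lesssim m(k+1,n-1)^2$. If it is $B_\sigma$, Eq. (A1) and the commutation relation of $b_\sigma$ give $y(t_n)\lesssim M_{D-1}^2+\epsilon M_D^2$. For $n=0$, (A3) bounds $y(0)$. Induction on $n$ therefore gives
$$M_D^2\lesssim1+M_{D-1}M_D+\epsilon^{1/4}M_D^2.$$
Thus $M_D\lesssim1$. Under the condition on $F_2$, the constants are independent of the horizon. ∎

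## Appendix B: The harmonic coefficients

Denote the constants in Eq. (11) provisionally by $\hat\omega$ and $\hat\gamma_\pm$. They are polynomials of degree two in $\epsilon$. Put $\hat\Gamma=\hat\gamma_+-\hat\gamma_-$ and $\hat z=\hat\omega-i\hat\Gamma/2$. We may compute them at $V=0$, where the Heisenberg equations are linear with response
$$\chi(\omega)=\big[{\rm diag}(\omega-1,-\omega-1)-\epsilon\Pi(\omega)\big]^{-1}.$$
Since $\Gamma_0>0$, the matrix in brackets is invertible for ${\rm Im}\,\omega\ge0$ and small $\epsilon$. By the Paley-Wiener theorem for Volterra equations with integrable kernels [15], the response is then integrable in time and tends to zero.

Taking the Schur complement and expanding near $\omega=1$ gives
$$\chi_{++}=\frac Z{\omega-z}+O(\epsilon),\qquad\chi_{+-}=-\frac\epsilon2\Pi_{+-}(1)\chi_{++}+O(\epsilon),$$
with $Z=1+\epsilon\Pi_{++}'(1)+O(\epsilon^2)$. The behavior near $\omega=-1$ follows from $\chi_{-\sigma,-\tau}(-\omega)=\chi_{\sigma\tau}(\omega)^*$.

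*Pole.* Take $\langle a\rangle_0=1$, and evaluate the Laplace transform of $\langle a\rangle(t)$ at $\omega=1+i\epsilon$ and $\omega=1+2i\epsilon$. The exact result is $ic_1/(\omega-z)+O(\epsilon)$. Equation (11) gives $ic_2/(\omega-\hat z)+O(\epsilon)$. Here $c_1,c_2=1+O(\epsilon)$ are the same at both points. Comparing reciprocals at the two points yields $c_1-c_2=O(\epsilon^2)$, and then $\hat z-z=O(\epsilon^3)$. Hence $\hat z=z$.

*Occupation.* The exact stationary value is $\langle N\rangle=\epsilon\int(\chi S\chi^\dagger)_{--}\,d\omega/2\pi$. With $\Gamma=-2\,{\rm Im}\,z$, the Poisson formula gives
$$\int\frac{d\omega}{2\pi}\frac{S_{--}(\omega)}{|\omega+z^*|^2}=\frac2\Gamma\,{\rm Re}\,G_{--}\big(-\tilde\omega+\tfrac i2\Gamma\big)=\frac{S_{--}(-\tilde\omega)}\Gamma-\Lambda'_{--}(-1)+O(\epsilon).$$
In what follows, omitted arguments equal $-1$. Inserting the expansion of $\chi$, we obtain
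$$\langle N\rangle=\frac\epsilon\Gamma\Big[(1-2\epsilon\,{\rm Re}\,\Pi'_{--})S_{--}(-\tilde\omega)-\epsilon\,{\rm Re}(\Pi_{-+}S_{+-})\Big]-\epsilon\Lambda'_{--}+O(\epsilon^2|\ln\epsilon|).$$

On the other hand, the resonant dissipative part of $\mathcal R_{\rm out}$ is $-\sum_\sigma\Lambda'_{\sigma\sigma}(\sigma)\mathcal D[a_\sigma]$. Also ${\rm Re}\,\Pi'_{--}=\Lambda'_{--}-\Lambda'_{++}(1)$. Equation (11) therefore gives
$$\langle N\rangle=\frac{\hat\gamma_-}{\Gamma}\,(1-\epsilon\,{\rm Re}\,\Pi'_{--})-\epsilon\Lambda'_{--}+O(\epsilon^2).$$
Equating the two expressions, with $\tilde\omega=1+\epsilon\,{\rm Re}\,\Pi_{--}+O(\epsilon^2)$, proves Eq. (12).

## Appendix C: Relaxation

**Lemma 2.** *Suppose $2\sup|F_2|<\Gamma_0$. For Hermitian traceless $X=O(1)$,*
$$\|\Phi(t,s)X\|_1\lesssim e^{-c\sqrt{\epsilon(t-s)}}.$$

*Proof.* We combine a moment bound with an overlap bound, as in Harris's theorem for Markov chains [16].

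*Moments.* Take $E=N+1+\epsilon V_1$. Then $\mathcal L^\dagger(E^k)$ has the form (A2), so for every state
$${\rm Tr}\,(N+1)^k\,\Phi(t,s)\rho\lesssim e^{-c\epsilon(t-s)}\,{\rm Tr}\,(N+1)^k\rho+1. \tag{C1}$$
Without the condition on $F_2$, the same computation bounds the moments for $t-s\le L/\epsilon$.

*Averaging.* Let $\bar V_1$ be the diagonal part of the uncut $V_1$ in the Fock basis. Let $\bar\Phi$ be generated by
$$\tilde\omega\mathcal H_N+\epsilon\mathcal H_{\bar V_1+F_1x+F_2x^2}+\sum_\sigma\gamma_\sigma\mathcal D[a_\sigma].$$
The operator $A=\frac1{2\pi}\int_0^{2\pi}ds\,s\,e^{iNs}(V_1-\bar V_1)e^{-iNs}$ solves $i[N,A]=V_1-\bar V_1$. Consequently $(1+\epsilon\mathcal H_A)\bar\Phi\rho$ solves Eq. (14) up to $O(\epsilon^2)$. On times of order $1/\epsilon$, this gives $\|\Phi\rho-\bar\Phi\rho\|_1\lesssim\epsilon$ whenever ${\rm Tr}\,N^k\rho$ is bounded. Here $k$ is a fixed large integer depending on $d$.

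*Overlap.* Let $P$ be the no-jump propagator of $\bar\Phi$, and let $\phi$ be a unit vector with bounded $k$th moment. In the normalized vector $P\phi$, the damping contributes $-(\gamma_++\gamma_-)\,{\rm Var}\,N\le0$ to $\partial_t\langle N\rangle$. Hence $\partial_t\langle N\rangle\lesssim\epsilon\langle N+1\rangle$, and $\|P\phi\|\gtrsim1$ on times of order $1/\epsilon$.

For $0\le\vartheta\le1$, the vector $\xi=e^{\vartheta(t)N}P\phi$ satisfies
$$\partial_t\|\xi\|^2\le(2\dot\vartheta-\gamma_++K\epsilon\vartheta)\langle\xi,N\xi\rangle+K\epsilon\|\xi\|^2.$$
Choose $\vartheta=\gamma_+(t-s)/4$. After a sufficiently small fixed multiple of $1/\epsilon$, the vector $P\phi$ lies in a set
$$\mathcal C=\{\xi:\ \|\xi\|\ge c,\ \|e^{\vartheta_0N}\xi\|\le K\},\qquad\vartheta_0>0.$$
This set is compact and independent of $\epsilon$ and the drive waveform.

For $\xi,\xi'\in\mathcal C$, the numbers $\langle a^j\xi',a^l\xi\rangle$ cannot all vanish. If they did, the convergent series for $\langle\xi',e^{\alpha a^\dagger}e^{-\alpha^*a}\xi\rangle$ would vanish for every $\alpha$, forcing $|\xi\rangle\langle\xi'|=0$. By compactness there are $j_0$ and $c_0>0$ such that, for each pair, one of these numbers with $j,l\le j_0$ has modulus at least $c_0$.

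Now evolve for a further time $h/\epsilon$. In the frame rotating at $\tilde\omega$, a trajectory with exactly $l$ loss jumps maps $\xi$ to $a^l\xi+O(h)$, up to a phase. The integral over its jump times contributes a weight $\gtrsim h^l$. All terms of the jump expansion are positive, so for two initial pure states $\rho,\rho'$,
$${\rm Tr}(\bar\Phi\rho\;\bar\Phi\rho')\gtrsim h^{2j_0}(c_0-Kh)^2.$$
Fix $h$ small. The Fuchs-van de Graaf inequality [17] implies $\|\rho-\rho'\|_1\le2\sqrt{1-{\rm Tr}\rho\rho'}$. Together with the averaging estimate, it gives
$$\|\Phi\rho-\Phi\rho'\|_1\le2(1-\delta) \tag{C2}$$
over a fixed multiple of $1/\epsilon$, with $\delta>0$ independent of $\epsilon$. A mixed state with bounded $k$th moment has at least half its weight on eigenvectors with at most twice that moment. By convexity, Eq. (C2) extends to mixed states with a smaller $\delta$.

*Iteration.* The inequality $\langle n|\,|X|\,|n\rangle\le\|X|n\rangle\|$ shows that $X=O(1)$ implies bounded moments of $|X|$. By Eq. (C1), $X(t)=\Phi(t,s)X$ remains $O(1)$, so $|X(t)|$ also has bounded moments.

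Suppose $\|X(t)\|_1$ lies between $K(1-\delta)^{j+1}$ and $K(1-\delta)^j$. Its normalized positive and negative parts then have $k$th moments $\lesssim(1-\delta)^{-j}$. After a time $\lesssim(1+j)/\epsilon$, Eq. (C1) brings these moments below a fixed constant. Equation (C2) then reduces the norm by the factor $1-\delta$. The trace norm never increases, so it falls below $K(1-\delta)^j$ within a time $\lesssim j^2/\epsilon$. ∎

## Appendix D: Proof of the theorem

Let $\mu(t)=\Phi(t,0)(1+\epsilon\mathcal R_{\rm in})\rho_0$ and $\Delta=\hat\mu-\mu$. By Sec. II D,
$$\Delta(0)=O(\epsilon^2),\qquad\dot\Delta=\mathcal L\Delta+r,\qquad r=O(\epsilon^3+\epsilon^2e).$$
The remainder $r$ is Hermitian and traceless, because $\hat\mu$ is Hermitian with unit trace. The function $e$ is integrable.

In case (i), Duhamel's formula and contractivity give $\|\Delta\|_1\lesssim\epsilon^2(1+L)$. In case (ii), Lemma 2 gives, for all $t$,
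$$\|\Delta(t)\|_1\lesssim\epsilon^2+\int_0^tds\,\big[\epsilon^3+\epsilon^2e(s)\big]e^{-c\sqrt{\epsilon(t-s)}}\lesssim\epsilon^2.$$
Lemma 1 and the moment bounds of Appendix C also give $\Delta=O(1)$. Taking the geometric mean of the two bounds on the Fock matrix elements of $\Delta$ shows that $\|\mathcal R_{\rm out}\Delta\|_1\lesssim\epsilon$. Since
$$\rho=(1+\epsilon\mathcal R_{\rm out})\hat\mu-\epsilon Y_0+O(\epsilon^2),$$
Eq. (15) follows for the cutoff Hamiltonian. This finishes the case $d=0$.

For $d>0$, let $\psi_{\rm ex}$ be any weakly continuous solution of the Schrödinger equation for the original potential, with $\psi_{\rm ex}(0)=\psi_0$ and $\|\psi_{\rm ex}\|\le1$. The equation is understood weakly, against vectors with all moments of $\mathcal N$ finite. Such solutions exist by number truncation and weak compactness, and they include every unitary realization of the dynamics.

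The difference $\delta V$ between the two potentials is supported in $|x|\ge\epsilon^{-1/(2d)}$. Lemma 1 therefore gives $\|\delta V\psi(t)\|\lesssim\epsilon^j$ for every fixed $j$. Differentiating the overlap of the two solutions, we find
$$\|\psi_{\rm ex}-\psi\|^2\le2\,|1-\langle\psi_{\rm ex},\psi\rangle|\le2\epsilon\int_0^tds\,\|\delta V\psi(s)\|\lesssim\epsilon^jt.$$
Take $j=5$ in case (i) and $j=m+4$ in case (ii). The two reduced states then differ by at most a constant times $\epsilon^2$ in trace norm. ∎

## References

[1] J. Wagner, J. Maki, O. Zilberberg, and K. Seibold, arXiv:2605.08021.

[2] S. N. A. Duffus, V. M. Dwyer, and M. J. Everitt, Phys. Rev. B **96**, 134520 (2017).

[3] M. I. Dykman and M. A. Krivoglaz, Sov. Sci. Rev. A **5**, 265 (1984).

[4] M. Malekakhlagh, A. Petrescu, and H. E. Türeci, arXiv:1809.04667; A. Petrescu, M. Malekakhlagh, and H. E. Türeci, arXiv:1908.01240.

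[5] R. Hanai, A. McDonald, and A. Clerk, arXiv:2106.05179.

[6] J. Venkatraman, X. Xiao, R. G. Cortiñas, and M. H. Devoret, arXiv:2209.11193.

[7] C. Müller and T. M. Stace, arXiv:1608.04163.

[8] F. Nathan and M. S. Rudner, Phys. Rev. B **102**, 115109 (2020); Phys. Rev. B **109**, 205140 (2024).

[9] T. Ikeuchi and T. Mori, arXiv:2604.21366.

[10] J.-H. Pei and J.-F. Chen, arXiv:2611.24911.

[11] J. Agerskov and F. Nathan, arXiv:2603.04504.

[12] A. Suárez, R. Silbey, and I. Oppenheim, J. Chem. Phys. **97**, 5101 (1992).

[13] H. Araki and E. J. Woods, J. Math. Phys. **4**, 637 (1963).

[14] P. Gondolf, T. Möbus, and C. Rouzé, arXiv:2307.13801.

[15] G. Gripenberg, S.-O. Londen, and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990).

[16] M. Hairer and J. C. Mattingly, arXiv:0810.2777.

[17] C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory **45**, 1216 (1999).
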